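\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\Z{\mathbb{Z}} \def\Q{\mathbb{Q}} \def\R{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Linear independence beyond the square root for $q$-analogues of Dirichlet's beta function at even integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small\emph{2020 Mathematics Subject Classification}: Primary 11J72; Secondary 11H06; 39A13.}

\bigskip

\noindent{\small\textbf{Abstract.} Let $\beta_q(s)=\sum_{m\geq1}m^{s-1}q^m/(1+q^{2m})$, where $1/q\in\Z\setminus\{-1;1\}$. Jouhet and Mosaki proved that $1,\beta_q(2),\beta_q(4),\dots,\beta_q(2N)$ span a vector space over $\Q$ of dimension at least a constant times $N^{1/2}$. We prove that this dimension exceeds $N^{3/4-\eps}$ for infinitely many $N$, and that every interval $[B,B^2]$ with $B$ large contains such an $N$. The same holds for the $q$-analogue of Riemann's zeta function at odd integers. The linear forms come from a double series whose terms are forced to vanish under a hyperbola. A non-vanishing lemma shows that they reach almost every weight in a long range, and we conclude by comparing the successive minima of a nested family of lattices.}

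\section{Introduction}

Let $\chi$ be the non-trivial Dirichlet character modulo $4$. Dirichlet's beta function is
$$\beta(s)=\sum_{n\geq1}\frac{\chi(n)}{n^s}.$$
Its value at an odd positive integer $s$ is a rational multiple of $\pi^s$. Its values at even positive integers are expected to be linearly independent over $\Q$ together with $1$, as are those of Riemann's zeta function at odd integers $s\geq3$. There has been recent progress on individual values, including an announced proof that $\beta(2)$ is irrational \cite{OA}. For the whole sequence, progress is measured by the dimension of the space spanned by the first $N$ values. Lower bounds of order $\log N$ are due to Ball and Rivoal \cite{BR} for $\zeta$, and to Rivoal and Zudilin \cite{RZ} for $\beta$. For $\zeta$, Fischler \cite{Fi} reached the order $\sqrt{N/\log N}$. Fischler, Lai, Sprang and Zudilin \cite{FLSZ} gained a further factor $\sqrt{\log\log N}$ for the number of irrational values.

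\medskip
This article deals with the $q$-analogues
\begin{equation}\label{betaq}
\beta_q(s):=\sum_{n,m\geq1}\chi(n)\,m^{s-1}q^{nm},\qquad \zeta_q(s):=\sum_{n,m\geq1}m^{s-1}q^{nm}\qquad(|q|<1).
\end{equation}
The first one was introduced by Jouhet and Mosaki \cite{JM}. For odd $s$ it is essentially a modular form, and they deduced from Nesterenko's theorem \cite{Ne2} that its values at non-zero algebraic $q$ are transcendental. For even $s$, set
$$\tau(N):=\dim_\Q\big(\Q+\Q\beta_q(2)+\Q\beta_q(4)+\dots+\Q\beta_q(2N)\big).$$
The main theorem of \cite{JM} says that \emph{$\tau(N)\geq(0.381\ldots+o(1))\sqrt N$ for $1/q\in\Z\setminus\{-1;1\}$}. It follows a theorem of Krattenthaler, Rivoal and Zudilin \cite{KRZ}, which gives the same order of magnitude for $\zeta_q$ at odd integers. The refinements in \cite{JM2,FZ} leave the exponent $1/2$ unchanged. Our main result raises it to $3/4$ along an infinite sequence:

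\begin{theo}\label{main}
Let $1/q\in\Z\setminus\{-1;1\}$ and $\eps>0$. For every sufficiently large integer $B$, there is an integer $N$ with $B\leq N\leq B^2$ such that
$$\dim_\Q\big(\Q+\Q\beta_q(2)+\Q\beta_q(4)+\dots+\Q\beta_q(2N)\big)>N^{3/4-\eps}.$$
In particular $\displaystyle\limsup_{N\to+\infty}\frac{\log\tau(N)}{\log N}\geq\frac34$.
\end{theo}

Since at least $\tau(N)-1$ of these values are irrational, we obtain:

\begin{coro}
Let $1/q\in\Z\setminus\{-1;1\}$ and $\eps>0$. For infinitely many $N$, more than $N^{3/4-\eps}$ of the numbers $\beta_q(2),\beta_q(4),\dots,\beta_q(2N)$ are irrational.
\end{coro}

The character plays almost no role in the proof, which also gives:

\begin{theo}\label{zeta}
Theorem~\ref{main} remains true for the space $\Q+\Q\zeta_q(3)+\Q\zeta_q(5)+\dots+\Q\zeta_q(2N-1)$.
\end{theo}

Let us describe the proof. In \cite{KRZ,JM}, an explicit hypergeometric series provides linear forms of size $h^{-c\sqrt N}$ with coefficients of size $h$, and Nesterenko's criterion \cite{Ne} is applied to them. We keep instead the two summation indices of \eqref{betaq}, and insert in the series an unknown polynomial in $q^n$, $q^m$ and $m$. The large terms are those under a hyperbola $nm=\text{constant}$. We cancel most of them \emph{one by one}. This takes many linear equations, but their heights are small compared with the precision they give, so the box principle solves them at low cost. Multiplying the summand by $q^{kn+2lm}m^j$ preserves its zeros, and we get a three-parameter family of small linear forms. The outcome is the following.

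\begin{prop}\label{forms}
Let $Q=|1/q|$ and $0<\eta<1/4$. There are constants $C$ and $N_0$, depending only on $\eta$, with the following property. Let $N\geq N_0$ and $1\leq t\leq N^{1/8}$ be integers. For every sufficiently large integer $M$, there is a family of vectors $x=(x_0,\dots,x_N)\in Q^{-M}\Z\times\Z^N$ such that:
\begin{enumerate}
\item[i)] $|x_0+x_1\beta_q(2)+\dots+x_N\beta_q(2N)|\leq Q^{-2M}$;
\item[ii)] $|x_i|\leq Q^{CM/(t^2\sqrt N)}$ for $1\leq i\leq N$;
\item[iii)] for all but at most $4t^6$ of the integers $i$ with $\eta N<i\leq(1-\eta)N$, some rational combination of these vectors has its last non-zero coordinate in position $i$.
\end{enumerate}
\end{prop}

For $t=1$ these forms have the same quality as the hypergeometric ones, up to a constant. As $t$ grows they become better and the exceptions in iii) become more numerous. The two quantities $t^2\sqrt N$ and $t^6$ meet at $N^{3/4}$.

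We have no lower bound for the forms, and we do not know that they span $\Q^{N+1}$, so neither Nesterenko's criterion nor Siegel's applies. In a second step, we attach to each $N$ a number $\Psi_N$ built from the successive minima of a lattice. The linear forms of \cite{JM} show that $\Psi_N$ grows at least like a power of $N$. Proposition~\ref{forms} prevents this growth as long as $\tau(N)\leq N^{3/4-\eps}$, and Theorem~\ref{main} follows.

\begin{rem}
Several ingredients have known sources. Replacing a hypergeometric construction by Siegel's lemma, and producing more forms by differentiation (here, by the factor $m^j$), are ideas of Fischler \cite{Fi}. Lemma~\ref{caso} is a variant of Shidlovskii's lemma; see \cite{AMV} for the theory in the $q$-difference case. Lemma~\ref{minima}~b) is the convex-body form of Nesterenko's criterion, as in \cite{FZ}. The lattices of Section~5 are of the kind studied by Schmidt and Summerer \cite{SS}.
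\end{rem}

\begin{rem}
We do not prove the bound $N^{3/4-\eps}$ for \emph{all} large $N$, and the method says nothing about a prescribed value $\beta_q(2i)$. Section~6.2 explains what is missing for the first point.
\end{rem}

Section~2 fixes the notations. Section~3 introduces the double series and expands it in the $\beta_q(2i)$. Section~4 contains the non-vanishing lemma, the choice of the coefficients and the proof of Proposition~\ref{forms}. Theorem~\ref{main} is proved in Section~5, and Theorem~\ref{zeta} in Section~6.

\section{Notations}

From now on $1/q\in\Z\setminus\{-1;1\}$. We set
$$Q:=|1/q|,\qquad z:=q^{-2}=Q^2,\qquad \xi_0:=1,\qquad \xi_i:=\beta_q(2i)\quad(i\geq1),$$
and $x\cdot\xi:=\sum_ix_i\xi_i$ for $x=(x_0,\dots,x_N)$. For $N'\leq N$, we identify $\Q^{N'+1}$ with the subspace of $\Q^{N+1}$ where $x_i=0$ for $i>N'$.

\medskip
Let $W$ be a subspace of $\Q^{N+1}$. An integer $i\in[0,N]$ is \emph{missing} from $W$ if no vector of $W$ has its last non-zero coordinate in position $i$. An echelon basis shows that the number of missing integers in $[0,N']$ is the codimension of $W\cap\Q^{N'+1}$ in $\Q^{N'+1}$. In the same way, an integer is missing from a space of polynomials if it is not the degree of any of its elements.

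\medskip
We write $[X^b]P$ for the coefficient of $X^b$ in a polynomial $P$. For $\mu\in\Z$, let
$$\omega(\mu):=\sum_{n\mu>0}\chi(n)q^{n\mu}=\operatorname{sgn}(\mu)\,\frac{q^\mu}{1+q^{2\mu}},$$
with $\omega(0)=0$. This is an odd function, so that for every polynomial $P$:
\begin{equation}\label{parity}
\sum_{\mu\in\Z}\omega(\mu)P(\mu)=2\sum_{i\geq1}\big([X^{2i-1}]P\big)\,\xi_i .
\end{equation}
In Sections~3 and~4, $n$ always denotes an \emph{odd} integer and $m$ an arbitrary integer, both of either sign.

\section{A double series}

\subsection{The auxiliary functions}

An \emph{array of size $(U,V)$} is a family $P=(P_{u,v})$ of real polynomials indexed by $0\leq u<U$ and $0\leq v<V$. We attach to it the function
\begin{equation}\label{defG}
G_P(n,m):=\sum_{u,v}\chi(n+2v)\,q^{(n+2v)(m+u)}\,P_{u,v}(m+u).
\end{equation}
The \emph{cross} $\mathcal C(U,V)$ is the set of $(n,m)$ such that $|n|\leq8V$ or $|m|\leq4U$. If $nm>0$ and $(n,m)\notin\mathcal C(U,V)$, the exponents in \eqref{defG} satisfy
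\begin{equation}\label{expo}
(n+2v)(m+u)\geq nm-U|n|-2V|m|\geq nm/2 .
\end{equation}

For $0\leq k\leq U$, $0\leq l\leq V$ and $j\geq0$, let $P^{k,l,j}$ be the array of size $(2U,2V)$ given by
\begin{equation}\label{shifted}
P^{k,l,j}_{u+k,v+l}(X):=z^{kv+lu}\,(X-k-u)^j\,P_{u,v}(X-k),
\end{equation}
its other entries being zero. It has integer coefficients if $P$ has. We denote the sum of its entries by
\begin{equation}\label{defLambda}
\Lambda_{k,l,j}(X):=\sum_{u,v}z^{kv+lu}\,(X-k-u)^j\,P_{u,v}(X-k).
\end{equation}

\begin{lem}\label{mult}
We have $G_{P^{k,l,j}}(n,m)=(-1)^lq^{2kl+kn+2lm}\,m^j\,G_P(n,m)$.
\end{lem}

\begin{proof}
This holds term by term, because $\chi(n+2v+2l)=(-1)^l\chi(n+2v)$ and
$$(n+2v+2l)(m+u+k)=(n+2v)(m+u)+kn+2lm+2kl+2(kv+lu).\qedhere$$
\end{proof}

\subsection{Linear combinations of the $\beta_q(2i)$}

We sum $G_P$ over two opposite quadrants, which removes the values of $\beta_q$ at odd integers. Vanishing on the cross makes the series converge, and it also removes all cyclotomic denominators.

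\begin{lem}\label{linear}
Let $P$ be an array of size $(U,V)$ with integer coefficients, such that $G_P$ vanishes on $\mathcal C(U,V)$. Set $\Lambda=\sum_{u,v}P_{u,v}$. Then
$$\sum_{nm>0}G_P(n,m)=x_0+2\sum_{i\geq1}\big([X^{2i-1}]\Lambda\big)\,\xi_i\qquad\mbox{with}\quad Q^{10UV}x_0\in\Z .$$
\end{lem}

\begin{proof}
The series converges absolutely by \eqref{expo}. Write $G_P(n,m)=\sum_vG_v(n+2v,m)$, where
$$G_v(n,m):=\chi(n)\sum_uq^{n(m+u)}P_{u,v}(m+u).$$
Fix $n$ with $|n|\leq8V$. As a function of $m$, $G_v(n+2v,m)$ is $q^{(n+2v)m}$ times a polynomial. The numbers $q^{n+2v}$ are distinct and the sum over $v$ vanishes for all $m$, so each term vanishes. In particular $G_v(n',m)=0$ for all $m$ and all odd $n'$ with $0<n'<2v$.

If $|m|>4U$, then $m+u$ has the sign of $m$. With $P_u:=\sum_vP_{u,v}$, the previous vanishing gives for such an $m$:
$$\sum_{n:\,nm>0}G_P(n,m)=\sum_v\ \sum_{n':\,n'm>0}G_v(n',m)=\sum_u\omega(m+u)P_u(m+u).$$
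Summing over $|m|>4U$ and using \eqref{parity}, we obtain the announced formula with
$$x_0=-\sum_u\sum_{|m|\leq4U}\omega(m+u)P_u(m+u).$$

Now fix $m$ with $|m|\leq4U$. For all odd $n$ we have
$$0=\chi(n)G_P(n,m)=\sum_uq^{n(m+u)}\sum_v(-1)^vq^{2v(m+u)}P_{u,v}(m+u).$$
The numbers $q^{2(m+u)}$ are distinct, so each inner sum vanishes. For $\mu=m+u$ it follows that
$$\omega(\mu)P_u(\mu)=\omega(\mu)\sum_v\big(1-(-q^{2\mu})^v\big)P_{u,v}(\mu)
=\operatorname{sgn}(\mu)\sum_vP_{u,v}(\mu)\sum_{i=0}^{v-1}(-1)^iq^{(2i+1)\mu}.$$
All exponents of $q$ here are at most $2V\cdot5U$, and $1/q$ is an integer. Hence $Q^{10UV}x_0\in\Z$.
\end{proof}

\section{Arithmetical construction}

\subsection{Degrees of the polynomials $\Lambda_{k,l,j}$}

The array $P$ will come from the box principle, and we shall only know that it is not zero. The two lemmas below show that this is enough to reach almost all degrees in a long range. The first one uses the parameter $k$.

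\begin{lem}\label{caso}
Let $\phi\in\Q[Y,X]$ have degree less than $V$ in $Y$ and degree exactly $h\geq0$ in $X$. Let $K\geq2(h+1)$, and let $E$ be a subspace of $\Q[X]$ containing $\phi(z^k,X-k)$ for $0\leq k<K$. Then for $1\leq w\leq h+1$, at most $2wV/K$ of the integers $h-w+1,\dots,h$ are missing from $E$.
\end{lem}

\begin{proof}
Let $F$ be the space of polynomials of degree $\leq h$ modulo those of degree $\leq h-w$. It has dimension $w$. The translation $T:f(X)\mapsto f(X-1)$ acts unipotently on $F$. Since $T-1$ lowers the degree of a non-constant polynomial by exactly one, a $T$-stable subspace containing an element of degree $h$ is equal to $F$.

Let $\psi(Y)\in F\otimes\Q[Y]$ be the class of $\phi$, and define $(\sigma f)(Y):=Tf(zY)$ on $F\otimes\Q(Y)$. We claim that
$$\Delta(Y):=\det(\psi,\sigma\psi,\dots,\sigma^{w-1}\psi)\neq0 .$$
Let $r\geq1$ be maximal such that $\psi,\dots,\sigma^{r-1}\psi$ are independent over $\Q(Y)$. Their span $\mathcal F$ is stable under $\sigma$. Choose a generator $\Pi=\sum_i\Pi_iY^i$ of the line $\bigwedge^r\mathcal F$ whose coordinates are coprime polynomials. Then $T\Pi(zY)$ is another such generator, so it equals $c\,\Pi(Y)$ with $c\in\Q^*$. Thus $z^iT\Pi_i=c\,\Pi_i$ for all $i$. As $T$ is unipotent, $\Pi_i\neq0$ implies $c=z^i$, and this happens for only one $i$. Hence $\mathcal F=F'\otimes\Q(Y)$ for some $T$-stable subspace $F'$ of $F$. This subspace contains the coefficients of $\psi$, one of which has degree $h$. So $F'=F$ and $r=w$, which is the claim.

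Assume that $a$ of the integers $h-w+1,\dots,h$ are missing. The elements of $E$ of degree $\leq h$ then have an image of codimension $a$ in $F$. For $0\leq k\leq K-w$ and $0\leq i<w$, this image contains $T^k\big((\sigma^i\psi)(z^k)\big)$, which is the class of $\phi(z^{k+i},X-k-i)$. The matrix defining $\Delta$ therefore has corank at least $a$ at $Y=z^k$, and $\Delta$ vanishes there to order at least $a$. We get $aK/2\leq a(K-w+1)\leq\deg\Delta\leq wV$.
\end{proof}

The second lemma brings in $l$ and $j$. Its point is that the savings $V/K$ and $U/L$ multiply.

\begin{lem}\label{degrees}
Let $P$ be a non-zero array of size $(U,V)$, whose entries have rational coefficients and degree at most $D$. Let $J$, $K\leq U$ and $L\leq V$ be positive integers with $K>2V$ and $K\geq2(D+J)$, and set $e=\lfloor U/L\rfloor$. Let $E$ be the span of the $\Lambda_{k,l,j}$ for $0\leq k<K$, $0\leq l<L$, $0\leq j<J$. Then at most $4UV/(KL)$ integers of the interval $[D,J-2e)$ are missing from $E$.
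\end{lem}

\begin{proof}
Let $b_0$ be the largest degree of an entry of $P$. Choose $v_0$ such that the polynomial $\sum_u\big([X^{b_0}]P_{u,v_0}\big)Z^u$ is not zero. Its degree in $Z$ is less than $U$, so its order of vanishing $c_0$ at one of the points $z^l$, $0\leq l<L$, is at most $e$. Fix this $l$, and set for $b,c\geq0$:
$$\gamma_{b,c}(Y):=\sum_{u,v}\big([X^b]P_{u,v}\big)(-u)^cz^{lu}\,Y^v .$$
Applying $(Z\frac{d}{dZ})^{c_0}$ to the above polynomial at $Z=z^l$ shows that $\gamma_{b_0,c_0}\neq0$.

Let $d$ be the largest value of $b-c$ among the pairs with $\gamma_{b,c}\neq0$. Then $-e\leq b_0-c_0\leq d\leq D$, and the pairs reaching this maximum satisfy $c\leq b_0-d\leq e$. By \eqref{defLambda}, $\Lambda_{k,l,j}(X)=\phi_j(z^k,X-k)$, where
$$\phi_j(Y,X):=\sum_{u,v}Y^vz^{lu}(X-u)^jP_{u,v}(X)=\sum_{b,c}\binom jc\gamma_{b,c}(Y)\,X^{j+b-c}.$$
So $\phi_j$ has degree at most $j+d$ in $X$, and the coefficient of $X^{j+d}$ is
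$$\sum_{b-c=d}\binom jc\gamma_{b,c}(Y).$$
This is a non-zero polynomial in $j$, of degree at most $e$, with coefficients in $\Q[Y]$. It vanishes for at most $e$ values of $j$.

Call $h$ \emph{good} if $h=\deg_X\phi_j$ for some $0\leq j<J$. Every integer of $[D,J-e)$ can be written $j+d$ with $0\leq j<J$, so at most $e$ of them are not good. A good integer is not missing, by Lemma~\ref{caso} with $w=1$. Hence each missing integer of $[D,J-2e)$ lies in a maximal run of consecutive integers of $[D,J-e)$ that are not good. Such a run has length $a\leq e$, so it is followed by a good integer $h<J-e$. By Lemma~\ref{caso} with $w=a+1\leq2a$, it contains at most $4aV/K$ missing integers. Summing over the runs gives at most $4eV/K\leq4UV/(KL)$.
\end{proof}

\subsection{Choice of the coefficients}

Fix $0<\eta<1/4$. Let $N$ be large in terms of $\eta$, let $1\leq t\leq N^{1/8}$ be an integer, and let $L$ be an integer tending to infinity. Set
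\begin{equation}\label{param}
\begin{gathered}
R=\lceil\sqrt N\,\rceil,\qquad D=\lfloor\eta N\rfloor,\qquad J=2N-D,\\
K=RL,\qquad U=Rt^3L,\qquad V=t^3L,\qquad H=Rt^3L^2,\qquad S=R^2t^5L^2 .
\end{gathered}
\end{equation}
We shall use the relations
$$t^4\leq R,\qquad N\leq R^2\leq2N,\qquad KV=LU=H=\frac{S}{Rt^2},\qquad UV=\frac{St}{R}.$$
In this subsection and the next, $(k,l,j)$ runs over $0\leq k<K$, $0\leq l<L$, $0\leq j<J$. The symbol $o(\cdot)$ refers to $L\to+\infty$, the other parameters being fixed.

\begin{lem}\label{box}
There is an integer $C_1$, depending only on $\eta$, such that for large $L$ there is a non-zero array $P$ of size $(U,V)$ with the following properties. Its entries have degree at most $D$ and integer coefficients bounded by $Q^{C_1H}$, the function $G_P$ vanishes on $\mathcal C(2U,2V)$, and for all $(k,l,j)$:
$$\Big|\sum_{nm>0}G_{P^{k,l,j}}(n,m)\Big|\leq Q^{-S}.$$
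\end{lem}

\begin{proof}
The integer $C_1$ is chosen at the end, in terms of $\eta$ only. Since $S/H\geq R$, we may assume that $(C_1+5)H\leq S/2$. The unknown coefficients of $P$ number
$$A:=(D+1)UV\geq\eta RSt/2 .$$
If they are bounded by $Q^{C_1H}$, then by \eqref{shifted} those of $P^{k,l,j}$ and $\Lambda_{k,l,j}$ are bounded by
\begin{equation}\label{coeff}
Q^{(C_1+4)H+o(L^2)}.
\end{equation}
For $nm>0$ and $(n,m)\notin\mathcal C(2U,2V)$, inequality \eqref{expo} then gives, when $L$ is large:
\begin{equation}\label{term}
|G_{P^{k,l,j}}(n,m)|\leq Q^{S/2}(nm)^{2N}Q^{-nm/2}.
\end{equation}
So the terms with $nm>4S$ outside the cross contribute at most $Q^{-3S/2+o(L^2)}$.

We divide the points outside the cross with $0<nm\leq4S$ into two sets. The set $\Omega$ consists of those with $|n|>tV$ and $|m|>tU$, and $\Omega'$ consists of the others. By Lemma~\ref{mult}, it is enough to find $P\neq0$ such that:
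\begin{enumerate}
\item[(a)] $G_P$ vanishes on $\mathcal C(2U,2V)$;
\item[(b)] $G_P$ vanishes on $\Omega$;
\item[(c)] $\big|\sum_{(n,m)\in\Omega'}G_{P^{k,l,j}}(n,m)\big|\leq Q^{-2S}$ for all $(k,l,j)$.
\end{enumerate}

Let the unknowns range over the integers of $[0,Q^{C_1H}]$. Conditions (a) and (b) will be expressed by linear forms whose coefficients are of the shape $aq^s$, where $a$ is an integer bounded by a fixed power of $L$. If the exponents $s$ in such a form lie in an interval of length $\ell$, we say that it has \emph{spread} $\ell$. After clearing the denominator, we see that it takes at most $Q^{C_1H+\ell+o(L^2)}$ values. Below, the constants implied by $\ll$ are absolute.

\smallskip
\emph{Condition} (a). It is enough that the polynomials $\sum_uq^{(n+2v)u}P_{u,v}(X+u)$ vanish identically for $|n|\leq16V$ and all $v$, and that the numbers $\sum_v(-1)^vq^{2v(m+u)}P_{u,v}(m+u)$ vanish for $|m|\leq8U$ and all $u$. This makes at most
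$$16V^2(D+1)+17U^2\leq33St$$
forms, each of spread $18UV$. The sum of the spreads is $\ll S^2t^2/R\leq S^2/t$.

\smallskip
\emph{Condition} (b). The form $G_P(n,m)$ has spread $U|n|+2V|m|+2UV$. On $\Omega$ we have $tV<|n|\leq4S/(tU)$, and therefore
$$\#\Omega\leq8S\log(4R),\qquad\sum_\Omega|n|\leq2\sum_{m>tU}\Big(\frac{4S}{m}\Big)^2\leq\frac{32S^2}{tU},\qquad\sum_\Omega|m|\leq\frac{32S^2}{tV}.$$
The sum of the spreads is $\ll S^2/t+S^2t\log(4R)/R\ll S^2/t$.

\smallskip
\emph{Condition} (c). The sums in (c) define a linear map from $\R^A$ to $\R^{KLJ}$, and we bound its rank by Lemma~\ref{mult}. The points of $\Omega'$ with $|n|\leq tV$ contribute combinations of the forms $\sum_mq^{2lm}m^jG_P(n,m)$, which are indexed by $(n,l,j)$. The other points have $|m|\leq tU$, and contribute combinations of the forms $\sum_nq^{kn}G_P(n,m)$, which are indexed by $(m,k)$. (Each sum runs over the points in question.) So the rank $r$ satisfies
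$$r\leq2tVLJ+2tUK\leq6S/t .$$
By \eqref{term}, the images of our arrays have supremum norm at most $Q^S$ for large $L$. In a normed space of dimension $r$, a ball of radius $Q^S$ can be covered by $(1+4Q^{3S})^r\leq Q^{24S^2/t}$ sets of diameter $Q^{-2S}$.

\smallskip
For large $N$, the number of forms in (a) and (b) is at most $33St+8S\log(4R)\leq A/2$. Sort the arrays according to the values of these forms and to a covering set containing their image. For large $L$ there are at most
$$Q^{C_1HA/2+C_0S^2/t}$$
classes, where $C_0$ is an absolute constant, and there are more than $Q^{C_1HA}$ arrays. Since $HA\geq\eta S^2/(2t)$, any integer $C_1\geq4C_0/\eta$ forces two distinct arrays into the same class. Their difference satisfies (a), (b) and (c).
\end{proof}

\subsection{Proof of Proposition~\ref{forms}}

Given a large $M$, let $L$ be the least integer for which $S\geq2M$. Then $S\leq3M$. Take the array $P$ of Lemma~\ref{box}. By Lemma~\ref{mult}, we may apply Lemma~\ref{linear} to each array $P^{k,l,j}$, which has size $(2U,2V)$. As $\deg\Lambda_{k,l,j}<D+J=2N$, we obtain a vector $x\in\Q^{N+1}$ with
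$$|x\cdot\xi|\leq Q^{-S},\qquad Q^{40UV}x_0\in\Z,\qquad x_i=2[X^{2i-1}]\Lambda_{k,l,j}\in\Z\quad(1\leq i\leq N).$$
For large $N$ we have $40UV=40St/R\leq M$. So $x\in Q^{-M}\Z\times\Z^N$, and i) holds. By \eqref{coeff}, ii) holds with $C=3(C_1+5)$.

The hypotheses of Lemma~\ref{degrees} hold for large $N$ and $L$, and $2e=2Rt^3\leq2R^{7/4}\leq\eta N$. If $\eta N<i\leq(1-\eta)N$, then $2i-1\in[D,J-2e)$. With at most $4UV/(KL)=4t^6$ exceptions, $2i-1$ is therefore the degree of a rational combination of the $\Lambda_{k,l,j}$. The same combination of the vectors $x$ has its last non-zero coordinate in position $i$. This proves iii).\qed

\section{Asymptotic estimates}

\subsection{Asymptotic evaluation of the successive minima}

For $N\geq0$ and $M\geq1$, let $\Gamma_N=\Gamma_N(M)$ be the lattice $Q^{-M}\Z\times\Z^N$ with the Euclidean norm
$$\|x\|^2:=Q^{4M}(x\cdot\xi)^2+x_1^2+\dots+x_N^2 .$$
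Its covolume is $Q^M$, and its non-zero vectors have norm at least $1$. For $N'\leq N$ we have $\Gamma_{N'}=\Gamma_N\cap\Q^{N'+1}$, with the same norm. By Minkowski's second theorem \cite[Chapter~VIII]{Ca}, the product of the $N+1$ successive minima of $\Gamma_N$ is $Q^{M+o(M)}$ when $N$ is fixed. A diagonal extraction gives an infinite set of integers $M$ along which, for every $N$, these minima are
$$Q^{(\nu_{N,i}+o(1))M}\quad(0\leq i\leq N),\qquad\mbox{with}\quad0\leq\nu_{N,0}\leq\dots\leq\nu_{N,N},\quad\sum_i\nu_{N,i}=1 .$$
From now on, $M$ tends to infinity in this set.

We use the following result of Jouhet and Mosaki \cite[Sections 3--5]{JM}. \emph{For every large $N$, there are reals $\alpha_1,\alpha_2>0$ with $\alpha_1/\alpha_2\geq\sqrt N/3$, and vectors $p_r\in\Z^{N+1}$ indexed by the odd integers $r\geq1$, such that}
\begin{equation}\label{JM}
|p_r\cdot\xi|=e^{-\alpha_1r^2+o(r^2)},\qquad\max_i|p_{r,i}|\leq e^{\alpha_2r^2+o(r^2)}.
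\end{equation}
These are the forms to which they apply Nesterenko's criterion, and $1+\alpha_1/\alpha_2$ is the lower bound recalled in the introduction.

\begin{lem}\label{minima}
a) At most $\tau(N)$ of the numbers $\nu_{N,i}$ are non-zero.

b) For large $N$ we have $\nu_{N,N}\leq18/\sqrt N$.
\end{lem}

\begin{proof}
a) There are $N+1-\tau(N)$ independent vectors $x\in\Z^{N+1}$ with $x\cdot\xi=0$, and their norms do not depend on $M$.

b) The dual lattice consists of the linear forms $x\mapsto\sum_ib_ix_i$ with $b\in Q^M\Z\times\Z^N$, and the dual norm is given by
$$\|b\|_*^2=Q^{-4M}b_0^2+\sum_{i\geq1}(b_i-b_0\xi_i)^2 .$$
Assume $0<\|b\|_*<1$. Then $b_0\neq0$, so $Q^M\leq|b_0|\leq Q^{2M}$. Set $\theta=\alpha_2/\alpha_1\leq1$, and choose an odd $r$ with $\alpha_1r^2\sim(1+\theta)\log|b_0|$. In the integer
$$\sum_ib_ip_{r,i}=b_0\,(p_r\cdot\xi)+\sum_{i\geq1}(b_i-b_0\xi_i)\,p_{r,i},$$
the first term on the right has absolute value $|b_0|^{-\theta+o(1)}<1/2$. The last sum is therefore at least as large. Since $|p_{r,i}|\leq|b_0|^{2\theta+o(1)}$, we get
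$$\|b\|_*\geq|b_0|^{-3\theta+o(1)}\geq Q^{-(6\theta+o(1))M}.$$
By Mahler's transference theorem \cite[Chapter~VIII]{Ca}, the last minimum of a lattice times the first minimum of its dual is bounded in terms of the dimension. Hence $\nu_{N,N}\leq6\theta$.
\end{proof}

\subsection{Comparison between different values of $N$}

For $y>0$, set
$$d_N(y):=\#\{i:\nu_{N,i}>y\},\qquad g_N(y):=\sum_i\min(\nu_{N,i},y),$$
and let $W_N(y)\subset\Q^{N+1}$ be the span of the vectors of $\Gamma_N$ of norm at most $Q^{yM}$. We exclude the countably many $y$ that are equal to some $\nu_{N,i}$. For large $M$, the space $W_N(y)$ then has codimension $d_N(y)$, so exactly $d_N(y)$ integers are missing from it. Proposition~\ref{forms} bounds the number of those in the middle range. The next lemma deals with the two ends.

\begin{lem}\label{ends}
Let $N'\leq N$. As $M\to+\infty$, the number of integers missing from $W_N(y)$ is at most $d_{N'}(y)$ in $[0,N']$, and at most
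$$\frac{g_N(y)-g_{N'}(y)}{y}+o(1)$$
in $(N',N]$. In particular $g_{N'}(y)\leq g_N(y)$.
\end{lem}

\begin{proof}
Write $W=W_N(y)$ and $W'=W\cap\Q^{N'+1}$. The first bound holds because $W'$ contains $W_{N'}(y)$.

Let $a$ be the number of missing integers in $(N',N]$, so that $W'$ has codimension $d_N(y)-a$ in $\Q^{N'+1}$. The minima of $W\cap\Gamma_N$ are the first $\dim W$ minima of $\Gamma_N$. Its covolume is thus $Q^{(s+o(1))M}$, where $s=g_N(y)-y\,d_N(y)$.

On $W$, the map $x\mapsto(x_{N'+1},\dots,x_N)$ has kernel $W'$. It does not increase norms, and it sends $W\cap\Gamma_N$ into $\Z^{N-N'}$. So the quotient of $W\cap\Gamma_N$ by $W'\cap\Gamma_{N'}$ has covolume at least $1$, and $W'\cap\Gamma_{N'}$ has covolume at most $Q^{(s+o(1))M}$. By Minkowski's second theorem, the sum of the first $\dim W'$ numbers $\nu_{N',i}$ is at most $s+o(1)$. Each remaining term of $g_{N'}(y)$ is at most $y$, whence
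$$g_{N'}(y)\leq s+y\,(d_N(y)-a)+o(1)=g_N(y)-ay+o(1).\qedhere$$
\end{proof}

Fix $0<\eps<1/4$, set $\delta=\eps/2$, and define
\begin{equation}\label{defPsi}
\Psi_N:=\sum_i\nu_{N,i}^{1-\delta}=(1-\delta)\int_0^\infty d_N(y)\,\frac{dy}{y^{\delta}}=\delta(1-\delta)\int_0^\infty g_N(y)\,\frac{dy}{y^{1+\delta}}.
\end{equation}
By Lemma~\ref{ends}, $\Psi_N$ is non-decreasing in $N$. Since $\sum_i\nu_{N,i}=1$, Lemma~\ref{minima} and H\"older's inequality give for large $N$:
\begin{equation}\label{boundPsi}
1\leq(\sqrt N/18)^\delta\leq\Psi_N\leq\tau(N)^\delta\leq(N+1)^\delta .
\end{equation}

\begin{lem}\label{key}
Let $0<\eta<1/4$, and let $N$ be large in terms of $\eps$ and $\eta$. Assume that $\tau(N)\leq N^{3/4-\eps}$. Then for all integers $N_1\in[\eta N,N]$ and $N_2\in[0,(1-\eta)N]$:
$$\Psi_N\leq\Psi_{N_1}+\frac{\Psi_N-\Psi_{N_2}}{\delta}+\frac14 .$$
\end{lem}

\begin{proof}
We may assume that $C\geq18$ in Proposition~\ref{forms}. Set $y_1=N^{-3/4+\eps/2}$, and let $\rho(y)=\tau(N)$ for $y\leq y_1$ and $\rho(y)=256\,C^3N^{-3/2}y^{-3}$ for $y>y_1$. We claim that
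\begin{equation}\label{pointwise}
d_N(y)\leq d_{N_1}(y)+\frac{g_N(y)-g_{N_2}(y)}{y}+\rho(y).
\end{equation}
All terms on the right are non-negative, so Lemma~\ref{minima} gives this for $y\leq y_1$ and for $y\geq18/\sqrt N$. For the other $y$, let $t$ be the least positive integer with $t^2>C/(y\sqrt N)$. Then
$$t^2\leq\frac{4C}{y\sqrt N}\leq4CN^{1/4-\eps/2}\leq N^{1/4}.$$
For large $M$, the vectors of Proposition~\ref{forms} belong to $\Gamma_N$ and have norm at most $Q^{yM}$. So at most $4t^6\leq\rho(y)$ integers of $(\eta N,(1-\eta)N]$ are missing from $W_N(y)$. Every other missing integer lies in $[0,N_1]$ or in $(N_2,N]$. Lemma~\ref{ends} now gives \eqref{pointwise} when $M\to+\infty$.

Multiply \eqref{pointwise} by $(1-\delta)y^{-\delta}$, integrate, and use \eqref{defPsi}. The contribution of $\rho$ is at most
$$y_1^{-\delta}\big(\tau(N)y_1+128\,C^3N^{-3/2}y_1^{-2}\big)\leq N^{3\eps/8}\big(N^{-\eps/2}+128\,C^3N^{-\eps}\big),$$
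which is less than $1/4$ for large $N$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

We may assume $\eps<1/4$. Choose an integer $a$ with $a^{\delta/10}\geq4$, then an integer $b$ with $(1-\delta/4)^{-b}>a^{20\delta}$, and set $\eta=1/(4ab)$. These numbers, and the constants implied by $\gg$ below, depend only on $\eps$. Let $B$ be large, and assume that
$$\tau(N)\leq N^{3/4-\eps}\qquad\mbox{for all }N\in[B,B^2].$$
We look for an $N$ such that $\Psi$ has grown a lot over a long range before $N$, and only a little over a short one.

Set $I=\lfloor\log B/\log a\rfloor$, $I'=\lfloor7I/8\rfloor$ and $r_i=\Psi_{a^{i+1}B}/\Psi_{a^iB}$ for $0\leq i<I$. By \eqref{boundPsi},
$$r_0\cdots r_{I'-1}\gg\frac{B^{15\delta/16}}{B^{3\delta/4}}=B^{3\delta/16},\qquad\mbox{while}\quad4^{I'}\leq B^{\delta/10}.$$
So $r_{i_0}\geq4$ for some $i_0<I'$. Again by \eqref{boundPsi},
$$r_{I'}\cdots r_{I-1}\leq(B^2+1)^\delta,\qquad\mbox{while}\quad a^{20\delta(I-I')}\gg B^{5\delta/2}.$$
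So there is an $i$ with $i_0<i<I$ and $r_i\leq a^{20\delta}$. For the least such $i$ we have $r_{i-1}\geq4$. With $B'=a^iB$, this means
$$\Psi_{B'/a}\leq\tfrac14\Psi_{B'},\qquad\Psi_{aB'}\leq a^{20\delta}\,\Psi_{B'},\qquad aB'\leq B^2 .$$

Consider the integers $B'+j\lfloor B'/b\rfloor$ for $0\leq j\leq b$. They lie in $[B',2B']\subset[B',aB']$. By the choice of $b$, two consecutive ones $N_2<N$ satisfy
$$\Psi_{N_2}\geq(1-\delta/4)\Psi_N .$$
We have $N-N_2\geq B'/(2b)\geq\eta N$. The integer $N_1=B'/a$ satisfies $N_1\geq\eta N$ and $\Psi_{N_1}\leq\Psi_N/4$. As $N\in[B,B^2]$, Lemma~\ref{key} applies and gives
$$\Psi_N\leq\tfrac14\Psi_N+\tfrac14\Psi_N+\tfrac14 .$$
This contradicts $\Psi_N\geq1$.\qed

\section{Concluding remarks}

\subsection{The $q$-analogue of Riemann's zeta function}

To prove Theorem~\ref{zeta}, let $n$ run over all integers, replace $\chi$ by the constant function $1$, and delete the signs $(-1)^l$ and $(-1)^v$. Set $\xi_i=\zeta_q(2i-1)$ for $i\geq1$. Now $\omega(\mu)=q^{|\mu|}/(1-q^{|\mu|})$ for $\mu\neq0$, and $\omega(0)=0$. This function is even, so \eqref{parity} holds with $[X^{2i-2}]$ in place of $[X^{2i-1}]$.

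In the proof of Lemma~\ref{linear}, we get $G_v(n',m)=0$ for $0\leq n'\leq2v$, and the last computation uses
$$\omega(\mu)(1-q^{2v\mu})=\sum_{i=1}^{2v}q^{i\mu}\quad(\mu>0),\qquad\omega(\mu)(1-q^{2v\mu})=-\sum_{i=0}^{2v-1}q^{i\mu}\quad(\mu<0).$$
So we still have $Q^{10UV}x_0\in\Z$. Lemmas~\ref{caso} and~\ref{degrees} do not involve $\chi$, and in Lemma~\ref{box} only the absolute constants change. In Section~4.3 we use the degrees $2i-2$, which also lie in $[D,J-2e)$. Thus Proposition~\ref{forms} holds for the new numbers $\xi_i$.

In place of \eqref{JM} we take the linear forms in $1,\zeta_q(3),\dots,\zeta_q(2N-1)$ to which Nesterenko's criterion is applied in \cite{KRZ}, giving $\zeta_q(1)$ the coefficient $0$. They satisfy the same two estimates, with $1+\alpha_1/\alpha_2\geq0.33\sqrt{2N-1}$ for large $N$, hence with $\alpha_1/\alpha_2\geq\sqrt N/3$. Section~5 then applies without change. Finally, removing $\zeta_q(1)$ lowers the dimension by at most one, which is absorbed by a change of $\eps$.\qed

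\subsection{A conjecture on the extreme indices}

The restriction to infinitely many $N$ comes from the range of indices in Proposition~\ref{forms}~iii). Lemma~\ref{degrees} follows leading coefficients, and says nothing about the degrees below $D$. For this reason our argument does not exclude that $\tau(N)$ stays constant over a long interval, falling well below $N^{3/4}$, before it grows again. We expect that this does not happen:

\begin{conj}
Proposition~\ref{forms} holds, for some constant $C$, with iii) extended to all the integers $0\leq i\leq N$.
\end{conj}

This would give $d_N(y)\ll N^{-3/2}y^{-3}$ for $y\geq\kappa N^{-3/4}$, where $\kappa$ is any large enough constant. Since $\int_0^\infty d_N(y)\,dy=1$, we would get $1\leq\kappa\,\tau(N)N^{-3/4}+O(\kappa^{-2})$, and hence $\tau(N)\gg N^{3/4}$ for every $N$.

\end{document}
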